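# Non-stationary Feller process with coefficients of arbitrary sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Feller process with time-varying coefficients without any sign condition on the drift. The characteristic function is given by an explicit series whose first term is the known result for a nonnegative drift at the origin. The series terminates when there are finitely many sign changes and converges factorially otherwise. The same formula gives the law of the process absorbed at the origin, and of its extinction time, when the origin alternates any number of times between accessible and inaccessible. For periodic coefficients we prove that the decay rates are real and obey an exact sum rule. For fast modulation we find the exact order of the extinction probability.

## I. Introduction

A nonnegative diffusion whose drift is linear and whose variance is proportional to the state is known as a Feller process [1]. It serves as a model for populations, neurons and interest rates [2, 3]. The drift at the origin, $\beta$, is a net rate of immigration. Its ratio to the noise intensity, $\theta=2\beta/k^2$, controls the boundary. For constant coefficients the origin is never reached if $\theta\ge1$, is reached and left if $0<\theta<1$, and is a trap if $\theta\le0$.

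With time-varying coefficients, Gan and Waxman [4] solved the case $\beta=0$. Masoliver [5] obtained the characteristic function for any $\beta(t)\ge0$, and left the hitting problem aside. Equivalent transforms occur in work on the extended Cox–Ingersoll–Ross model [6, 7]. Giorno and Nobile later derived the zero-flux density [8]. They also studied an absorbing origin, with closed forms when $\theta$ is a constant in $[0,1)$ [9]. Constant negative drift is covered in Refs. [1, 10, 11].

These explicit solutions do not include two natural situations. In the first, $\beta(t)$ changes sign, as when seasons of immigration alternate with seasons of harvesting. In the second, the process is stopped at the origin while $\theta(t)$ moves back and forth across $1$. In both, the boundary changes its type in the course of time. The additivity property behind the exponential formula of Ref. [5] fails for negative drift [11], and an unknown boundary term enters the transformed Fokker–Planck equation.

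Here we solve both problems with one formula, for any number of crossings, finite or infinite. To our knowledge neither solution has been given before.

Several ingredients are classical. Fixing the boundary term through an integral equation goes back to Feller [1] and is also used in Ref. [9]. We invert that equation with the canonical function of singular integral equations [12]. When the boundary keeps one type throughout, the absorbed problem can also be reduced to the zero-flux one by Siegmund duality [13], familiar for squared Bessel flows [14]. Our contribution is the solution across changes of type and its consequences.

Section II defines the model and Sec. III gives the exact distribution. Section IV treats special cases. Section V deals with periodic coefficients at long times and Sec. VI with access to the origin. We conclude in Sec. VII. The proofs are in the Appendices.

## II. Dynamics and general properties

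Write $y^\pm=\max(\pm y,0)$. We consider the nonnegative solution of the Itô equation

$$
dX=\bigl[\beta(t)-\alpha(t)X+\beta^-(t)\mathbf 1_{\{X=0\}}\bigr]dt+k(t)\sqrt X\,dW,\qquad X(t_0)=x_0 .
\tag{1}
$$

The indicator suspends emigration while the population is empty. It has no effect if $\beta\ge0$, and Eq. (1) is then the process of Ref. [5].

We assume that $\alpha,\beta,k$ are continuous, that $k>0$, and that $\theta=2\beta/k^2$ is locally Hölder continuous. The signs of $\alpha$ and $\beta$ are arbitrary. Existence and uniqueness are shown in Appendix A.

Define

$$
\tau(t)=\int_{t_0}^t\alpha(t')dt',\qquad s(t)=\frac12\int_{t_0}^tk^2(t')e^{\tau(t')}dt' .
\tag{2}
$$

We use $s$ as the time variable and regard $\theta$ as a function of it. The process $Y=e^\tau X$ then satisfies

$$
dY=\bigl[\theta(s)+\theta^-(s)\mathbf 1_{\{Y=0\}}\bigr]ds+\sqrt{2Y}\,d\widetilde W,
\tag{3}
$$

with $\widetilde W$ a Wiener process.

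An index $\epsilon$ distinguishes two problems:

- For the *confined* process, $\epsilon=0$, Eq. (3) holds at all times and we put $T=\infty$.
- For the *absorbed* process, $\epsilon=1$, we take $x_0>0$ and remove the path at the first time $T$ at which $Y=0$.

In both cases we set

$$
\nu(s)=\theta(s)-\epsilon .
\tag{4}
$$

The components $(a,b)$ of the open set $N=\{s>0:\nu(s)<0\}$ will be called *windows*. A bounded interval may contain infinitely many of them. The function $\nu$ vanishes at every endpoint of a window, except possibly at $s=0$.

For $\operatorname{Re}z>s$ let

$$
F(s,z)=(z-s)^{-\epsilon}\Bigl\langle e^{-Y(s)/(z-s)}\,\mathbf 1_{\{T>s\}}\Bigr\rangle .
\tag{5}
$$

The characteristic function (CF), meaning the Laplace transform of the law of $X(t)$, is

$$
\hat p(\sigma,t|x_0,t_0)=\bigl(e^{\tau}/\sigma\bigr)^{\epsilon}\,F\bigl(s,\;s+e^{\tau}/\sigma\bigr).
\tag{6}
$$

The initial value of $F$ is $F_0(z)=z^{-\epsilon}e^{-x_0/z}$, and $\|F_0\|=\sup_{z>0}F_0(z)$ is finite.

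The boundary acts through the positive measure

$$
f(dr)=\begin{cases}\theta^-(r)\,\mathrm{Prob}\{Y(r)=0\}\,dr,&\epsilon=0,\\ \mathrm{Prob}\{T\in dr\},&\epsilon=1.\end{cases}
\tag{7}
$$

Indeed, with

$$
E_{r,s}(z)=\exp\Bigl\{-\int_r^s\frac{\nu(u)\,du}{z-u}\Bigr\},
\tag{8}
$$

Itô's formula gives, for $0\le a\le s<z$,

$$
F(s,z)=E_{a,s}(z)F(a,z)-\int_{(a,s]}\frac{E_{r,s}(z)}{z-r}\,f(dr).
\tag{9}
$$

The difficulty is that $f$ is unknown.

## III. Probability distribution

To each time $v$ in a window $(a,b)$ we attach the weight

$$
w(v)=\frac{\sin\pi|\nu(v)|}{\pi}\,\exp\Bigl\{-\mathrm{p.v.}\!\int_a^b\frac{\nu(u)\,du}{v-u}\Bigr\},
\tag{10}
$$

where p.v. is the Cauchy principal value. We write $v\prec v'$ when $v<v'$ and the two times lie in *different* windows.

Suppose first that $\nu(s)\ge0$. We prove in Appendix B that, for $\operatorname{Re}z>s$,

$$
\boxed{\,F(s,z)=F_0(z)E_{0,s}(z)+\sum_{n\ge1}(-1)^nI_n(s,z),\,}
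\tag{11}
$$

$$
I_n=\int_{v_1\prec\cdots\prec v_n<s}F_0(v_1)E_{0,a_1}(v_1)\prod_{j=1}^n\frac{w(v_j)\,E_{b_j,a_{j+1}}(v_{j+1})}{v_{j+1}-v_j}\,dv_j .
\tag{12}
$$

Here $(a_j,b_j)$ is the window containing $v_j$, and by convention $a_{n+1}=s$ and $v_{n+1}=z$.

If there are $m$ windows before $s$, then $I_n=0$ for $n>m$ and the sum is finite. In general, let $|\nu(r)-\nu(r')|\le H|r-r'|^\gamma$ on $[0,L]$, with $L\ge s$ and $0<\gamma\le1$, and put $\Lambda=\exp(HL^\gamma/\gamma)$. Then, uniformly in $z$,

$$
|I_n|\le\Lambda\|F_0\|\,\frac{\bigl[\Lambda^4H\,\Gamma(\gamma)\,s^\gamma\bigr]^n}{\Gamma(1+n\gamma)} .
\tag{13}
$$

This bound does not involve the number of windows.

Suppose next that $\nu(s)<0$, so that $s$ lies in a window which opened at a time $a$. For real $z>s$,

$$
\boxed{\,F(s,z)=\frac1{2\pi i}\oint_{\mathcal C}\frac{E_{a,s}(\zeta)\,F(a,\zeta)}{\zeta-z}\,d\zeta .\,}
\tag{14}
$$

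The function $F(a,\zeta)$ is given by Eq. (11), or by $F_0$ if $a=0$. The contour $\mathcal C$ is the counterclockwise triangle with a vertex at $a$, two sides along $\arg(\zeta-a)=\pm\pi/4$, and a vertical side to the right of $z$.

Equations (11) and (14) are the central result of this work. Through Eq. (6) they give the law of both processes at every time in terms of the coefficients alone.

They also determine the boundary measure. It is carried by $N$, where

$$
f(ds)=|\nu(s)|\,F(s,s)\,ds ,
\tag{15}
$$

and $F(s,s)$ denotes the integral (14) at $z=s$. For the confined process $F(s,s)$ is the probability of being at the origin. For the absorbed process Eq. (15) is the density of the extinction time. When $\nu(s)\ge0$ we also have

$$
f\bigl((0,s]\bigr)=\int_{N\cap(0,s)}w(v)\,F\bigl(a(v),v\bigr)\,dv,
\tag{16}
$$

where $\bigl(a(v),b(v)\bigr)$ is the window of $v$. For $\epsilon=1$ this is $\mathrm{Prob}\{T\le s\}$. For $\epsilon=0$ it gives the mean,

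$$
\langle X(t)\rangle=e^{-\tau}\Bigl[x_0+\int_0^s\theta(r)dr+f\bigl((0,s]\bigr)\Bigr].
$$

The proofs apply to any initial law with $\|F_0\|<\infty$, and Eqs. (11) and (14) show that this boundedness persists in time. Coefficients with isolated jumps are therefore covered by restarting the formulas at each jump.

## IV. Some special cases

(i) Let $\epsilon=0$ and $\beta\ge0$. There are no windows, and only the first term of Eq. (11) remains. With $\phi=e^{-\tau}s$ and $\xi=e^{-\tau}(s-u)$ it reads

$$
\hat p=\exp\Bigl\{-\frac{\sigma x_0e^{-\tau}}{1+\sigma\phi}-\sigma\int_0^\phi\frac{\theta(s-e^\tau\xi)}{1+\sigma\xi}\,d\xi\Bigr\}.
\tag{17}
$$

This is the main result of Ref. [5]. It cannot be continued to negative drift, because it diverges as $\sigma\to\infty$ whenever $\beta(t)<0$.

(ii) Let there be exactly one window $(a,b)$ before $s$, with $b\le s$. Then

$$
F(s,z)=F_0(z)E_{0,s}(z)-E_{b,s}(z)\int_a^b\frac{\rho(v)\,dv}{z-v},
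\tag{18}
$$

$$
\rho(v)=\frac{\sin\pi|\nu(v)|}{\pi v^{\epsilon}}\exp\Bigl\{-\frac{x_0}v-\mathrm{p.v.}\!\int_0^b\frac{\nu(u)\,du}{v-u}\Bigr\}.
\tag{19}
$$

In particular, a single temporary violation of the condition $\theta\ge1$, of any depth and shape, causes extinction with probability $\int_a^b\rho(v)dv$, taken with $\epsilon=1$.

(iii) Let $\epsilon=1$ and let $\theta<1$ be constant. We use Eq. (14) with $a=0$ and $z=s$, and substitute $\zeta=-1/y$. The integral becomes the Laplace inversion of $(1+sy)^{\theta-2}$ at the point $x_0$. Equation (15) then gives

$$
\frac{f(ds)}{ds}=\frac{x_0^{1-\theta}\,e^{-x_0/s}}{\Gamma(1-\theta)\,s^{2-\theta}},
\tag{20}
$$

which is the classical hitting density [10].

## V. Long-time asymptotics

Let the coefficients have period $P$, with $A=\int_0^P\alpha\,dt>0$. Assume that each period contains a finite, nonzero number of windows. In this section we move the lower limit of the integral defining $s$ in Eq. (2) to $-\infty$. Then $s(t+P)=e^As(t)$, and $D(t)=e^{-\tau(t)}s(t)$ is periodic.

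For the absorbed process, let $g$ be the density of $X/D$. For the confined process, let $g$ be the difference of the distribution functions of $X/D$ arising from two initial laws. One period, counted from the opening of a window, acts linearly on $g$.

We show in Appendix C that this map is a compact operator on $\mathcal H=L^2\bigl((0,\infty),e^xdx\bigr)$. It has infinitely many nonzero eigenvalues, and *all of them are positive*. We write them, with algebraic multiplicity, as $e^{-\lambda_0P}\ge e^{-\lambda_1P}\ge\cdots$. The $\lambda_n$ are the decay rates of the absorbed process or the relaxation rates of the confined one.

For constant coefficients the classical rates are $\alpha(n+1-\epsilon+\nu^-)$. Their natural time averages are

$$
\bar\lambda_n=\frac{(n+1-\epsilon)A+B}{P},\qquad B=\int_{s}^{e^As}\nu^-(r)\frac{dr}r=\int_0^P\frac{(\epsilon k^2/2-\beta)^+}{D}\,dt .
\tag{21}
$$

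The true rates obey the exact sum rule

$$
\boxed{\,\sum_{n=0}^\infty\bigl(\bar\lambda_n-\lambda_n\bigr)=\frac1P\int_s^{e^As}dr'\,\nu^-(r')\int_0^{r'}\frac{\nu^+(r)\,dr}{(r'-r)^2}.\,}
\tag{22}
$$

The right side is finite and independent of $s$. Hence $\lambda_n-\bar\lambda_n\to0$ for the high modes. The right side is strictly positive exactly when $\nu$ takes both signs. Every such change of boundary type therefore makes the averaged spectrum (21) inexact and lowers the rates in total.

## VI. Reaching the origin

Consider the absorbed process. We show in Appendix A that

$$
\mathrm{Prob}\{T<\infty,\ \theta(T)\ge1\}=0 .
\tag{23}
$$

The critical value $\theta=1$, listed as accessible in Ref. [5], thus belongs to the inaccessible side, as it does for constant coefficients [15].

The sign of $\theta-1$ says when extinction is possible, but not how likely it is. Let $\theta(s)=\Theta(s/\delta)$, where $\Theta$ is Hölder continuous with period $1$, mean $\bar\theta$ and $\min\Theta<1$. We prove in Appendix D that, for fixed $x_0,L>0$ and $\delta\to0$,

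$$
\mathrm{Prob}\{T\le L\}\asymp\begin{cases}\delta^{\,\bar\theta-1},&\bar\theta>1,\\ 1/\ln(1/\delta),&\bar\theta=1,\\ 1,&\bar\theta<1.\end{cases}
\tag{24}
$$

The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants. The windows occupy a fixed fraction of the time, yet the order of the extinction probability depends only on the mean of $\theta$.

## VII. Concluding remarks

We have obtained the law of the non-stationary Feller process with no sign restriction on its drift, for both a confining and an absorbing origin. The earlier CF is the first term of Eq. (11), and the $n$th correction couples $n$ different windows. The solution yields the probability of an empty population, the law of the extinction time and the sum rule (22). The integral equation behind it yields the estimate (24).

We have not found the individual rates $\lambda_n$ in closed form, and Eq. (24) gives the order of the extinction probability but not its prefactor.

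## Appendix A: The boundary equation

*Existence and uniqueness.* We use the comparison theorem and the local-time criterion of Ref. [15], Chap. IX, Sec. 3. The drift in Eq. (3) equals $\theta^+-\theta^-\mathbf 1_{\{Y>0\}}$ and is nonincreasing in $Y$. The difference of two solutions has no local time at zero. Hence $\langle|Y-Y'|\rangle$ is nonincreasing, which gives pathwise uniqueness.

For existence, replace the indicator by $\min(nY,1)$. The resulting solutions are nonnegative and decrease with $n$. Their limit solves the equation with drift $\theta^+-\theta^-\chi$, where $0\le\chi\le1$ and $\chi=1$ on $\{Y>0\}$. The limit has no local time at zero, so its drift vanishes almost everywhere on $\{Y=0\}$. Since $\theta^+\theta^-=0$, we get $\theta^-\chi=0$ there. The limit therefore solves Eq. (3).

*Proof of Eq. (9).* Apply Itô's formula to the random variable averaged in Eq. (5), including the prefactor. The terms proportional to $Y$ cancel and the stochastic integrand is bounded. For $\epsilon=1$ there is a jump of size $-1/(z-T)$ at $T$. Averaging gives

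$$
d_sF=-\frac{\nu F\,ds+f(ds)}{z-s},
$$

whose solution is Eq. (9).

*Basic bounds.* In $E_{r,r'}$, replace $\nu(u)$ by $\nu(r')$. For $\operatorname{Re}z>r'$ this changes the exponent by at most $H\int_r^{r'}(r'-u)^{\gamma-1}du$. Thus

$$
\Lambda^{-1}\le|E_{r,r'}(z)|\,\Bigl|\frac{z-r}{z-r'}\Bigr|^{\nu(r')}\le\Lambda .
\tag{A1}
$$

If $\nu(r')\ge0$, it follows from this and Eq. (9) that

$$
|E_{r,r'}(z)|\le\Lambda,\qquad 0\le F(r',v)\le\Lambda\|F_0\|\quad(v>r').
\tag{A2}
$$

These bounds hold trivially for $r'=0$ as well.

*The integral equation.* We claim that, for any $a\ge0$ and $v>a$,

$$
\int_{(a,v)}\frac{f(dr)}{(v-r)E_{a,r}(v)}\le F(a,v),\qquad\text{with equality for almost every }v\in N .
\tag{A3}
$$

Set $z=v$ and $s=v-\delta$ in Eq. (9), and divide by $E_{a,s}(v)$. By monotone convergence, the right side of Eq. (A3) minus the left side equals

$$
\lim_{\delta\downarrow0}\frac{F(v-\delta,v)}{E_{a,v-\delta}(v)}\ge0 .
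$$

For $v\in N$ the denominator diverges. It is therefore enough to show that $\liminf_{\delta\to0}F(v-\delta,v)<\infty$ almost everywhere on $N$. For $\epsilon=0$ this is clear, since $F\le1$.

For $\epsilon=1$, take a compact interval $J\subset N$. Choose $\kappa,\eta\in(0,1)$ with $\theta\le\kappa-\eta$ on $J$, and let $G(y)=\int_0^{y/\delta}u^{-\kappa}e^{-u}du$. With $u=y/\delta$,

$$
yG''+\theta G'=-\delta^{-1}(\kappa-\theta+u)u^{-\kappa}e^{-u}\le-\eta\,\delta^{-1}e^{-u},
$$

because $(1+u)u^{-\kappa}\ge1$. Apply Itô's formula to $G(Y)$ on $J$, stop when $Y$ falls to $1/n$, and let $n\to\infty$. Since $0\le G\le\Gamma(1-\kappa)$,

$$
\int_JF(r,r+\delta)\,dr\le\Gamma(1-\kappa)/\eta
$$

for every $\delta$. Fatou's lemma now proves Eq. (A3).

*The measure $f$ is carried by $N$.* For $\epsilon=0$ this holds by definition. For $\epsilon=1$, Eqs. (A2) and (A3) with $a=0$ give

$$
\int_{(0,v)\setminus N}\frac{f(dr)}{v-r}\le\Lambda\|F_0\| .
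$$

Integrate over $v\in(0,L)$. Since $\int_r^Ldv/(v-r)=\infty$, we obtain $f\bigl((0,L)\setminus N\bigr)=0$. As $L$ is arbitrary, this proves Eq. (23).

## Appendix B: Proof of Eqs. (11)–(16)

*A Cauchy representation.* Fix a window $(a,b)$ with $b\le L$. For $a\le r<v<b$ define $w_r(v)=w(v)/E_{a,r}(v)$. This is Eq. (10) with lower limit $r$. Replacing $\nu(u)$ by $\nu(v)$ in the principal value gives

$$
|w_r(v)|\le\Lambda^2|\nu(v)|\Bigl(\frac{v-r}{b-v}\Bigr)^{|\nu(v)|}\le\Lambda^3H(b-v)^\gamma .
\tag{B1}
$$

The last step uses $|\nu(v)|\le Hd^\gamma$ and $d^\gamma\ln(L/d)\le L^\gamma/\gamma$, where $d=b-v$.

The function $E_{r,b}$ is analytic off $[r,b]$ and tends to $1$ at infinity. It is also bounded. To see this, let $v$ be the point of $[r,b]$ nearest to $z$. Then $|z-u|\ge|v-u|$ on the interval, and

$$
\ln|E_{r,b}(z)|\le2\ln\Lambda+H(b-v)^\gamma\ln\Bigl(1+\frac L{b-v}\Bigr),
$$

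where the last term is read as zero if $v=b$.

By the Plemelj formula [12], $E_{r,b}(v+i0)-E_{r,b}(v-i0)=-2\pi i\,w_r(v)$. Shrinking a Cauchy contour onto the cut gives

$$
E_{r,b}(z)=1+\int_r^b\frac{w_r(v)\,dv}{z-v}.
\tag{B2}
$$

Now let $r>a$, so that $\nu(r)<0$. Then $E_{r,b}(z)\to0$ as $z\uparrow r$, and $w_r(v)/(v-r)$ is integrable by Eq. (B1). Equation (B2) therefore gives $\int_r^bw_r(v)\,dv/(v-r)=1$. Substituting this for the $1$ in Eq. (B2), we find

$$
\frac{E_{r,b}(z)}{z-r}=\int_r^b\frac{w_r(v)\,dv}{(z-v)(v-r)} .
\tag{B3}
$$

*Elimination of $f$.* Let $z>b$. Multiply the equality (A3) by $w(v)/(z-v)$ and integrate over the window. Fubini's theorem applies by Eqs. (A2) and (B1). With Eq. (B3) we obtain

$$
\int_{(a,b)}\frac{E_{r,b}(z)}{z-r}\,f(dr)=\int_a^b\frac{w(v)F(a,v)}{z-v}\,dv .
\tag{B4}
$$

Multiplying by $z$, letting $z\to\infty$ and summing over windows proves Eq. (16).

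*The series.* Let $\nu(s)\ge0$. Take $a=0$ in Eq. (9), split the integral into windows, and use Eq. (B4) in each:

$$
F(s,z)=F_0(z)E_{0,s}(z)-\int_{N\cap(0,s)}\frac{w(v)E_{b(v),s}(z)}{z-v}\,F\bigl(a(v),v\bigr)\,dv .
\tag{B5}
$$

Either $\nu(a(v))=0$ or $a(v)=0$, so the same identity applies to $F(a(v),v)$. It then involves only windows earlier than that of $v$. Iteration produces the terms (12). The remainder at step $n$ is $(-1)^nI_n$ with $F_0(v_1)E_{0,a_1}(v_1)$ replaced by $F(a_1,v_1)$.

Both of these leading factors are at most $\Lambda\|F_0\|$. By Eqs. (A2) and (B1), the $j$th factor of the product in Eq. (12) has modulus at most $\Lambda^4H(v_{j+1}-v_j)^{\gamma-1}$, with $s$ in place of $v_{n+1}$. With the same replacement, Dirichlet's integral gives

$$
\int_{0<v_1<\cdots<v_n<s}\ \prod_{j=1}^n(v_{j+1}-v_j)^{\gamma-1}dv_j=\frac{\Gamma(\gamma)^ns^{n\gamma}}{\Gamma(1+n\gamma)} .
$$

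This proves Eq. (13) and shows that the remainder tends to zero. Thus Eq. (11) holds for real $z>s$, and by analyticity for $\operatorname{Re}z>s$.

*Times inside a window.* For a complete window, Eqs. (9), (B2) and (B4) give

$$
F(b,z)=F(a,z)+\int_a^bw(v)\,\frac{F(a,z)-F(a,v)}{z-v}\,dv .
\tag{B6}
$$

On and inside $\mathcal C$, Eqs. (5) and (A2) imply

$$
|F(a,\zeta)|\le\sqrt2\,F\bigl(a,a+\sqrt2|\zeta-a|\bigr)\le\sqrt2\Lambda\|F_0\| .
$$

Insert Eq. (B2), with $r=a$, into the right side of Eq. (14) with $s=b$. The double integral converges absolutely, and Cauchy's formula turns it into Eq. (B6). Hence Eq. (14) holds at $s=b$.

For $s$ inside the window, change $\nu$ after $s$ so that it rises linearly to zero at $s+\delta$. The law up to $s$ is unchanged, and Eq. (14) holds at $s+\delta$ for the modified process. As $\delta\to0$, the left side tends to $F(s,z)$, because the drift is bounded uniformly in $\delta$.

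On the slanted sides of $\mathcal C$, only the times $u<\operatorname{Re}\zeta$ contribute positively to $\ln|E_{a,s+\delta}(\zeta)|$. Their contribution is at most $\sup|\nu|\ln\sqrt2$. The vertical side stays away from the cut. Bounded convergence therefore proves Eq. (14).

Finally, differentiating Eq. (14) gives

$$
\partial_sF(s,z)=-\nu(s)\,\frac{F(s,z)-F(s,s)}{z-s}.
$$

Comparison with the differential form of Eq. (9) proves Eq. (15).

## Appendix C: Proof of Eq. (22)

*Toeplitz form.* Label the windows $(a_j,b_j)$ in increasing order, with $J$ of them per period. Put $q_j=a_j/a_{j+1}$, so that $q=q_1\cdots q_J=e^{-A}$.

The Laguerre functions $e^{-x}L_n(x)$ form an orthonormal basis of $\mathcal H$. We may therefore identify $g$ with the power series

$$
C(\zeta)=\sum_{n\ge0}\zeta^n\int_0^\infty L_n(x)g(x)\,dx=\frac1{1-\zeta}\int_0^\infty e^{-x\zeta/(1-\zeta)}g(x)\,dx,
$$

whose coefficients are square summable. Since $X/D=Y/s$, we have $C(s/z)=s^{\epsilon-1}zF(s,z)$. For $\epsilon=0$, $F$ here means the difference of two transforms.

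The factor $s^{\epsilon-1}$ multiplies the period map by $q^{1-\epsilon}$. Apart from it, the evolution depends only on $\nu$. It is thus enough to treat $\epsilon=1$. Our formulas apply to bounded densities, whose span is dense in $\mathcal H$.

Let $\mathsf T(\psi)$ be the Toeplitz operator that multiplies by $\psi$ and discards negative powers of $\zeta$. Let $Q_j$ be the compact operator $C(\zeta)\mapsto C(q_j\zeta)$.

Expand $E_{a,b}(z)=\sum_me_mz^m$ for $|z|<a$. By Eq. (B2), the map (B6) sends $z^{-n-1}$ to $\sum_{l\le n}e_{n-l}z^{-l-1}$. This Toeplitz action extends to every $C$, because $w$ is bounded and $|C(\zeta)|\le\|C\|(1-|\zeta|^2)^{-1/2}$. Between windows, $F$ is simply multiplied by $E$. The evolution from $a_j$ to $a_{j+1}$ is therefore

$$
\mathcal M_j=\mathsf T(\varphi_j)\,Q_j\,\mathsf T(\psi_j),\qquad \varphi_j=E_{b_j,a_{j+1}}(a_{j+1}/\zeta),\quad\psi_j=E_{a_j,b_j}(a_j/\zeta).
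$$

Define

$$
u_j(\zeta)=-\sum_{m\ge1}\zeta^m\int_0^{a_j}\nu^+(r)\Bigl(\frac r{a_j}\Bigr)^m\frac{dr}r,\qquad
h_j(\zeta)=-\sum_{m\ge1}\zeta^{-m}\int_{a_j}^\infty\nu^-(r)\Bigl(\frac{a_j}r\Bigr)^m\frac{dr}r .
$$

These functions have period $J$ in $j$. Their coefficients are $O(m^{-1-\gamma})$, since $\nu$ is bounded, Hölder continuous and zero at $a_j$. Expanding Eq. (8) gives

$$
\ln\varphi_j=u_{j+1}(\zeta)-u_j(q_j\zeta),\qquad\ln\psi_j=-B_j+h_j(\zeta)-h_{j+1}(\zeta/q_j),
$$

where $B_j=\int_{a_j}^{b_j}\nu^-dr/r$. All symbols are thus bounded on the unit circle, and the period map $\mathcal M=\mathcal M_J\cdots\mathcal M_1$ is compact.

The operators $U_j=\mathsf T(e^{u_j})$ and $V_j=\mathsf T(e^{h_j})$ are invertible, and

$$
\mathsf T(\varphi_j)Q_j=U_{j+1}Q_jU_j^{-1},\qquad Q_j\mathsf T(\psi_j)=e^{-B_j}V_{j+1}^{-1}Q_jV_j .
$$

With $G_j=U_jV_j^{-1}$ it follows that

$$
G_{j+1}^{-1}\mathcal M_jG_j=e^{-B_j}Q_jR_j,\qquad R_j=V_j\bigl[\mathsf T(\psi_j)^{-1}U_j^{-1}\mathsf T(\psi_j)U_j\bigr]V_j^{-1}.
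\tag{C1}
$$

We now use the Pincus–Helton–Howe formula, as in proofs of the strong Szegő theorem [16]. It states that if $S$ and $S'$ are bounded and $[S,S']$ is of trace class, then $e^Se^{S'}e^{-S}e^{-S'}-1$ is of trace class and

$$
\det\bigl(e^Se^{S'}e^{-S}e^{-S'}\bigr)=e^{\operatorname{tr}[S,S']}.
$$

Take $S=-\mathsf T(\ln\psi_j)$ and $S'=-\mathsf T(u_j)$. Their commutator is a product of two Hankel operators, both Hilbert–Schmidt by the decay of the coefficients. Its trace is $\sum_mm\,(u_j)_m(\ln\psi_j)_{-m}<\infty$. Summing under the integrals, we get

$$
\ln\det R_j=\int_{a_j}^{b_j}dr'\,\nu^-(r')\int_0^{a_j}\frac{\nu^+(r)\,dr}{(r'-r)^2}.
\tag{C2}
$$

*Product of the eigenvalues.* Let $\mu_0,\mu_1,\dots$ be the eigenvalues of $Q_JR_J\cdots Q_1R_1$, in order of decreasing modulus. We claim that

$$
\lim_{M\to\infty}\prod_{n<M}\frac{\mu_n}{q^n}=\prod_{j=1}^J\det R_j .
\tag{C3}
$$

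Split the space into the modes $n<M$ and $n\ge M$, and write

$$
q_j^{1/2-M}Q_j=\begin{pmatrix}Q_<&0\\0&Q_>\end{pmatrix},\qquad R_j=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}.
$$

Then $\|Q_<^{-1}\|=\|Q_>\|=q_j^{1/2}$. As $M\to\infty$, the blocks $\mathsf b$, $\mathsf c$ and $\mathsf d-1$ tend to zero in trace norm, and $\mathsf a\oplus1\to R_j$ in trace norm. The self-adjoint operators $Q_<^{-1}\oplus0$ tend strongly to zero, and $R_j^{-1}-1$ is compact. Hence, uniformly over maps $Z$ from low to high modes with $\|Z\|\le1$,

$$
\bigl\|(\mathsf a+\mathsf bZ)^{-1}Q_<^{-1}\bigr\|\le q_j^{1/2}+o(1).
\tag{C4}
$$

The operator $Q_jR_j$ takes the graph of $Z$ to the graph of

$$
Z'=Q_>(\mathsf c+\mathsf dZ)(\mathsf a+\mathsf bZ)^{-1}Q_<^{-1}.
$$

By Eq. (C4), for large $M$ this is a contraction of the unit ball into itself, with constant $q_j+o(1)$. There is therefore a periodic sequence $Z_j$. The graph of $Z_1$ is an invariant subspace of dimension $M$ for the product.

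On this subspace the inverse of the rescaled product has norm less than $1$ in the low-mode coordinate, by Eq. (C4). On the quotient, each rescaled factor acts as

$$
Q_>\bigl[\mathsf d-(\mathsf c+\mathsf dZ_j)(\mathsf a+\mathsf bZ_j)^{-1}\mathsf b\bigr],
$$

whose norm is at most $q_j^{1/2}+o(1)<1$. The subspace thus carries exactly the $M$ eigenvalues of largest modulus, all nonzero. Their product is $q^{M(M-1)/2}\prod_j\det(\mathsf a_j+\mathsf b_jZ_j)$. Continuity of the determinant in trace norm proves Eq. (C3).

*Positivity.* Let $\mathcal P(x,dy)$ be the one-period transition kernel of the absorbed process $X/D$. By the Karlin–McGregor argument [17], $\det[\mathcal P(x_i,\Delta_l)]\ge0$ for increasing points $x_i$ and increasing disjoint intervals $\Delta_l$. That argument uses only continuity of paths and the strong Markov property.

Let $\Pi$ be the orthogonal projection onto finitely many of the functions $e^{-x}\mathbf 1_{\Delta_i}$. Up to positive diagonal factors, the matrix of $\Pi\mathcal M\Pi$ has entries $\int_{\Delta_i}e^{-x}\mathcal P(x,\Delta_l)dx$. All its minors are nonnegative, and such a matrix has only real nonnegative eigenvalues [18].

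As the intervals become finer and exhaust the half-line, $\Pi\mathcal M\Pi\to\mathcal M$ in norm. Each nonzero eigenvalue of $\mathcal M$ is then a limit of nonnegative numbers, and so is positive.

By Eq. (C1), $e^{-\lambda_nP}=q^{1-\epsilon}e^{-B}\mu_n$. Taking logarithms in Eq. (C3) and using Eq. (C2) gives Eq. (22).

## Appendix D: Proof of Eq. (24)

Put $m=\bar\theta-1$ and $S_\delta=\int_\delta^Lu^{-1-m}du$. We must show that $f\bigl((0,L]\bigr)\asymp1/S_\delta$. Let $K(v,r)=1/[(v-r)E_{0,r}(v)]$ be the kernel in Eq. (A3). Below, $c$ denotes positive constants independent of $\delta$, and $H,\gamma$ refer to $\Theta$.

The primitive of $\nu-m$ is $O(\delta)$. Integration by parts in Eq. (8) therefore gives

$$
K(v,r)\asymp v^m(v-r)^{-1-m}\qquad(v-r\ge\delta).
\tag{D1}
$$

If $r\in N$ and $0<v-\delta<r<v$, write $E_{0,r}=E_{0,v-\delta}E_{v-\delta,r}$. We estimate the first factor by Eq. (D1) and the second by Eq. (A1). On an interval of length $\delta$ the constant in Eq. (A1) is $e^{H/\gamma}$. Thus

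$$
K(v,r)\le\frac{c\,v^m\delta^{-m}}{v-r}\Bigl(\frac{v-r}\delta\Bigr)^{|\nu(r)|}.
\tag{D2}
$$

For the upper bound, multiply the inequality (A3), with $a=0$, by $v^{-m}$ and integrate over $(0,2L)$. Keep only the region $r\le L$, $\delta\le v-r\le L$. By Eq. (D1),

$$
S_\delta\,f\bigl((0,L]\bigr)\le c\int_0^{2L}v^{-m-1}e^{-x_0/v}dv<\infty .
$$

For the lower bound, multiply the equality (A3) by $\nu^-(v)$ and integrate over $(L/2,L)$. The integral of $\nu^-F_0$ tends to a positive limit, because $\min\Theta<1$. For $r\in N$, Eqs. (D1) and (D2) give

$$
\int_{\max(r,L/2)}^L\nu^-(v)K(v,r)\,dv\le cS_\delta+c\,\delta^{-m}\int_0^1\bigl(|\nu(r)|+Hu^\gamma\bigr)u^{|\nu(r)|-1}du .
$$

The last integral is at most $1+H/\gamma$, and $\delta^{-m}\le cS_\delta$. Since $f$ is carried by $N$, we conclude that $S_\delta\,f\bigl((0,L]\bigr)\ge c$. Evaluating $S_\delta$ gives Eq. (24).
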